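\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Rev}{\mathrm{Rev}}
\newcommand{\Opt}{\mathrm{Opt}}
\newcommand{\eps}{\varepsilon}

\title{Price of Anarchy for Revenue in Combinatorial Auctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We bound the worst-case equilibrium revenue of simultaneous first-price auctions for asymmetric bidders with subadditive valuations over independent items.

The main result concerns an auction that uses no knowledge of the value distributions. Identically distributed bidders are paired, each pair bids for one license, and the licensed bidders bid for the items. If single-item values are regular, every Bayes-Nash equilibrium earns a constant fraction of the revenue of the optimal Bayesian mechanism, for any number of bidders and items. With triples in place of pairs, the guarantee extends to the outcomes of no-regret learning. Earlier prior-independent guarantees for subadditive bidders required all bidders to be identically distributed, and they degraded when items outnumbered bidders.

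A second result needs neither duplicates nor regularity. There are random entry fees and reserves, depending only on the prior, under which every equilibrium and every no-regret outcome earns a constant fraction of the optimal revenue. Earlier entry fees for subadditive bidders were tuned to a given equilibrium. Both results rest on an upper bound on optimal revenue in which the equilibrium item prices serve as Lagrange multipliers.
\end{abstract}

\section{Introduction}

Worst-case equilibrium analysis evaluates an auction without solving for its equilibria. For welfare the method works even when many items are sold at once. If each item has its own first-price auction and valuations are subadditive, every Bayes-Nash equilibrium attains half of the optimal welfare \citep{FFGL13}.

Revenue has been harder. \citet{HHT14} proved revenue guarantees for asymmetric first-price auctions under either of two conditions: the seller sets monopoly reserves, or each bidder competes with a duplicate drawn from her own distribution. Their proofs pass through the virtual values of \citet{M81}, so they apply only to single-dimensional bidders in Bayes-Nash equilibrium. They identified the lack of a substitute for virtual values as the obstacle to going further, and \citet{RST17} asked for multi-dimensional guarantees.

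Part of that question has been answered. \citet{DFLSV22} showed for additive bidders, and \citet{CCW23} for subadditive bidders, that simultaneous auctions with entry fees or reserves can approximate the optimal revenue. Two features of the single-dimensional theory are still missing for subadditive bidders. First, the entry fees are chosen after an equilibrium has been fixed, so the seller must predict which equilibrium will be played. Second, the duplicates theorem, in which the seller knows nothing about the distributions, has no counterpart. This paper supplies both.

Duplicates alone are not enough. Suppose two additive bidders have independent equal-revenue values for $m$ items. Separate first-price auctions earn $O(m)$, while selling the grand bundle earns $\Omega(m\log m)$ \citep{HN17}. The difference stays with the bidders as surplus. An entry fee could collect it, but in a general market the right fee depends on the distributions and on the equilibrium prices. We let the bidders set the fee: duplicates compete for the right to enter.

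\subsection{Approach}

We keep the division of labor of \citet{HHT14}. \emph{Value covering} says that a bidder can secure half of her value for any bundle at a cost of at most its expected price. \emph{Revenue covering} says that the expected prices sum to at most the revenue.

In place of virtual values we prove an upper bound on the optimal revenue that holds for every vector of item prices. Besides the prices, the bound has two main terms for each bidder. One is the expected minimum of two independent copies of her surplus at those prices. The other is the revenue available from unusually high values for single items. We evaluate the bound at a multiple of the prices in the equilibrium under study.

With duplicates, the first term is covered by the bids for licenses. Regularity converts the second term into a statement about moderately high values, and a bidder with such a value must spend on items. Without duplicates, we show that for each price vector some fee and reserves cover both terms. The payment they guarantee is convex in the prices, so the minimax theorem yields one distribution over fees and reserves that works for all prices.

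\subsection{Results}

All results allow asymmetric bidders with subadditive valuations over independent items. The benchmark $\Opt$ is the revenue of the optimal Bayesian mechanism for all of the bidders.

\emph{Duplicate bidders.} Suppose that single-item values are regular and that the bidders are divided into pools of between $2$ and $k$ identically distributed bidders. The \emph{licensed auction} sells one license per pool and then sells the items to the licensees, using first-price auctions throughout. Each of its Bayes-Nash equilibria earns at least $\Opt/(2000k)$ (Theorem~\ref{thm:dup}). Larger pools can be subdivided, so one may take $k=3$. The auction needs to know only the pools.

\emph{Learning.} With at least three bidders per pool, the same auction earns a constant fraction of $\Opt$ in every Bayesian coarse correlated equilibrium. The guarantee degrades linearly with regret (Theorem~\ref{thm:learn}).

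\emph{Entry fees and reserves.} For arbitrary distributions and no duplicates, there are entry fees and reserves under which every Bayesian coarse correlated equilibrium earns at least $\Opt/600$ (Theorem~\ref{thm:fees}). The fees and reserves are random and are disclosed privately to each bidder. We prove that they exist but give no efficient algorithm for finding them.

The constants are large and have not been optimized. The point is that they do not depend on the bidders, the items, the distributions, or the equilibrium.

\subsection{Related Work}

\citet{CCW23} is the closest work on non-truthful auctions. Given the prior and a Bayes-Nash equilibrium of a simultaneous auction, they choose entry fees that preserve that equilibrium. They show that either this auction or one with reserves is a constant approximation. Theorem~\ref{thm:fees} removes the dependence on the equilibrium and covers learning outcomes. Theorem~\ref{thm:dup} also removes the dependence on the prior, at the cost of assuming duplicates and regularity.

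The use of competition in place of priors goes back to \citet{BK96} and, for asymmetric bidders, \citet{HR09}. With several items, \citet{DHKN11} and \citet{RTY12} treat unit-demand bidders, and \citet{GK16} treat additive bidders. \citet{EFFTW17} count the extra bidders that the VCG mechanism needs, and \citet{H26} studies bundling against the benchmark of one additive bidder. The use of a duplicate's surplus as an entry fee is from \citet{GK16}, and the idea of admitting one bidder per pair appears in this literature as well. For subadditive bidders, the best prior-independent result we know is due to \citet{CD17}. It guarantees an $\Omega(n/\max\{n,m\})$ fraction of the optimum for $n$ i.i.d.\ bidders with regular single-item values. A seller who is free to use any mechanism can instead ask the bidders to report their common prior \citep{CR05}. The licensed auction collects only bids, and Theorem~\ref{thm:learn} does not assume that bidders know the prior.

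The valuation model is that of \citet{RW15}. Our upper bound separates a bidder's favorite item from the others, as in the duality analyses of \citet{CDW16} and \citet{CZ17}. Our proof is direct and replaces their concentration arguments with the stopping argument of \citet{HJ74}. Pricing the supply constraints is familiar from ex ante relaxations \citep{A11}, and selling permits to buy at cost appears in \citet{CZ19}. The deviation behind value covering is due to \citet{FFGL13}. \citet{FLN16} bound the revenue of coarse equilibria for one item under complete information.

\section{Preliminaries}

\paragraph{Bidders.}
There are $n$ bidders and $m$ items. Bidder $i$ has type $t_i=(t_{i1},\dots,t_{im})$, and the $nm$ coordinates are independent random elements of Polish spaces. Her value $v_i(t_i,S)$ for a bundle $S\subseteq[m]$ is finite and measurable, and it depends only on $(t_{ij})_{j\in S}$. It is monotone and subadditive in $S$, with $v_i(t_i,\emptyset)=0$. Utility is value minus payment. Write $V_{ij}=v_i(t_i,\{j\})$. For $y\in\mathbb R_+^m$, write $y(S)=\sum_{j\in S}y_j$ and $|y|=y([m])$. We drop the index $i$ when one bidder is under discussion.

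The quantile function of a random variable $X\ge0$ is $Q_X(q)=\sup\{y:\Pr[X\ge y]\ge q\}$ for $q\in(0,1]$. It satisfies $\Pr[X>Q_X(q)]\le q\le\Pr[X\ge Q_X(q)]$, and for uniform $q$ it has the law of $X$. We call $X$ \emph{regular} if $qQ_X(q)$ is concave. Regularity will be used only through the next lemma.

\begin{lemma}\label{lem:regular}
If $X$ is regular and $\rho=\Pr[X>\beta]<1$, then $y\Pr[X>y]\le\beta\rho/(1-\rho)$ for all $y\ge\beta$.
\end{lemma}
\begin{proof}
Let $q=\Pr[X>y]\le\rho$ and assume $q>0$. Then $Q_X(q)\ge y$. For $s\in(\rho,1)$ we have $Q_X(s)\le\beta$. Concavity and $Q_X(1)\ge0$ give $s\beta\ge sQ_X(s)\ge\frac{1-s}{1-q}\,qQ_X(q)\ge(1-s)qy$. Let $s$ decrease to $\rho$.
\end{proof}

\paragraph{Equilibrium.}
A \emph{play} consists of a random signal $\omega$, independent of the types, and a profile of mixed strategies for each $\omega$. In a play, the actions of the bidders other than $i$ are independent of $t_i$. Let $U_i(t_i)$ be the expected utility of type $t_i$. The play has \emph{regret} $\eps=\sum_i\E[\eps_i(t_i)]$ if no type $t_i$ can gain more than $\eps_i(t_i)\ge0$ by switching to a fixed action.

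A play with no regret is a \emph{Bayesian coarse correlated equilibrium}. If in addition $\omega$ is constant, it is a \emph{Bayes-Nash equilibrium} (BNE). Repeated bidding with fresh types in each round also defines a play. Here $\omega$ is a uniformly random round together with the history before it, and $\eps$ is the average regret \citep{HST15}.

\paragraph{Objective.}
We write $\Rev$ for the expected revenue of a play. We write $\Opt$ for the supremum of expected revenue over randomized mechanisms that are Bayesian incentive compatible and interim individually rational. We assume that $\Rev$ and $\eps$ are finite, since otherwise there is nothing to prove.

\section{Simultaneous First-Price Auctions}

In a simultaneous first-price auction, each participant bids on any items she likes. Each item goes to its highest bidder, who pays her bid. Ties are broken uniformly at random. Let $\mu_j$ be the expected highest bid on item $j$, counting $0$ when there is no bid. Let $S_i$ be the bundle won by bidder $i$. Each item is sold at most once, which gives \emph{revenue covering}:
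\begin{equation}\label{eq:rc}
\sum\nolimits_i\E[\mu(S_i)]\le|\mu|\le\Rev .
\end{equation}

\begin{lemma}[Value Covering; \citealp{FFGL13}]\label{lem:vc}
Suppose a bidder of type $t$ faces a random vector $P$ of highest competing bids, with $\E[P]\le\mu$. Fix a bundle $S$, a vector $r\ge0$ and $\eta>0$. Let $P'$ be an independent copy of $P$. By bidding $r_j+P'_j+\eta$ on each $j\in S$, she wins a subset of $S$ with expected value at least $v(t,S)/2$. The expected sum of her bids is at most $r(S)+\mu(S)+m\eta$.
\end{lemma}
\begin{proof}
She wins every item of $\{j\in S:P'_j\ge P_j\}$. This set has the same law as $\{j\in S:P_j\ge P'_j\}$, and the two sets cover $S$. Subadditivity and monotonicity give the bound on value. The bound on bids is immediate.
\end{proof}

Value covering gives a lower bound on utility. To obtain revenue we need the converse accounting: a bidder with high utility either has high surplus or wins expensive items. Fix \emph{reference prices} $\lambda\in\mathbb R_+^m$ and define a bidder's \emph{surplus} by
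\[
w(t,T)=\max_{S\subseteq T}\{v(t,S)-\lambda(S)\},\qquad w(t)=w(t,[m]).
\]
The function $w(t,T)$ is nonnegative, monotone and subadditive in $T$. It depends only on the coordinates in $T$. We abbreviate $w(t,[m]\setminus\{j\})$ by $w(t,-j)$.

\begin{lemma}[Accounting]\label{lem:acc}
Fix a type $t$ and a random bundle $S$.
\begin{enumerate}
\item[(a)] If $\Pr[S\neq\emptyset]\le x$, then $\E[v(t,S)]\le x\,w(t)+\E[\lambda(S)]$.
\item[(b)] Let $y\ge\lambda$ coordinatewise, and suppose $V_j>y_j$ and $w(t,-j)\le\tau$. If $\E[v(t,S)]+s\ge cV_j+\tau$ for some $s,c\ge0$, then $\E[y(S)]+s\ge c\,y_j$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) follows from $v(t,S)\le w(t)+\lambda(S)$. For (b), subadditivity gives $v(t,S)\le V_j\mathbf 1[j\in S]+\tau+\lambda(S\setminus\{j\})$. Hence $cV_j\le V_j\Pr[j\in S]+\E[y(S\setminus\{j\})]+s$. Multiply by $y_j/V_j\le1$.
\end{proof}

Part (b) will be applied on the following events.

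\begin{lemma}\label{lem:events}
Suppose $\Pr[w(t)\le\tau]\ge\gamma$ and $y_j\ge\lambda_j+\tau$ for all $j$. The events $E_j=\{V_j>y_j,\ w(t,-j)\le\tau\}$ are disjoint subsets of $\{w(t)>\tau\}$, and $\Pr[E_j]\ge\gamma\Pr[V_j>y_j]$.
\end{lemma}
\begin{proof}
On $E_j$ we have $w(t,\{j\})>\tau$. This implies $w(t)>\tau$ and excludes every other $E_l$. The two conditions that define $E_j$ are independent, and $w(t,-j)\le w(t)$.
\end{proof}

\section{Revenue Approximation}

\subsection{An Upper Bound on Optimal Revenue}

Fix reference prices $\lambda$ and a threshold $\theta_i\ge0$ for each bidder. Let $t_i'$ be an independent copy of $t_i$. Define the \emph{contested surplus} and the \emph{tail revenue} of bidder $i$ by
\[
\Gamma_i=\E[\min\{w_i(t_i),w_i(t_i')\}]=\int_0^\infty\Pr[w_i(t_i)>y]^2\,dy,
\qquad
R_i=\sum_j\ \sup_{y\ge\lambda_j+\theta_i}y\Pr[V_{ij}>y].
\]
The following theorem does not assume regularity.

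\begin{theorem}\label{thm:bound}
For all reference prices and thresholds,
\[
\Opt\le2|\lambda|+\sum\nolimits_i\bigl(\theta_i+6\Gamma_i+\tfrac32R_i\bigr).
\]
\end{theorem}

Let $W_j=w(t,\{j\})=\max\{V_j-\lambda_j,0\}$. The \emph{favorite} item $j^*$ is the first maximizer of $W_j$. Let $M(t)=w(t,-j^*)$, so that $w(t)\le W_{j^*}+M(t)$. We first show that $M$ can be large only if the surplus is large on two disjoint sets of items.

\begin{lemma}\label{lem:nonfav}
For all $y\ge0$, $\Pr[M(t)>3y]\le\Pr[w(t)>y]^2$. Consequently $\E[M]\le3\Gamma$.
\end{lemma}
\begin{proof}
Let $K$ be the first index with $w(t,\{1,\dots,K\})>y$, if there is one. Suppose $M(t)>3y$. Then $K$ exists, and the items before $K$ have surplus at most $y$. We claim that $Z=w(t,\{K+1,\dots,m\})$ exceeds $y$. There are three cases.
\begin{itemize}
\item If $j^*=K$, then $3y<M(t)\le y+Z$.
\item If $j^*\ne K$ and $W_K>y$, then $W_{j^*}>y$. Thus $j^*>K$ and $Z\ge W_{j^*}>y$.
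\item If $W_K\le y$, then $3y<w(t)\le2y+Z$.
\end{itemize}
The event $K=l$ depends only on the first $l$ coordinates, so it is independent of $w(t,\{l+1,\dots,m\})\le w(t)$. Therefore
\[
\Pr[M(t)>3y]\le\sum\nolimits_l\Pr[K=l]\,\Pr[w(t)>y]=\Pr[w(t)>y]^2.
\]
Integrating over $y$ gives the second claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bound}]
Fix a mechanism and a bidder. Let $S(t)$ be her random bundle and $p(t)$ her expected payment when she reports $t$. Incentive compatibility bounds $p$ from below, so $\E[p]$ is defined. Put $D(t)=\E[\lambda(S(t))]+M(t)$. We will show that
\begin{equation}\label{eq:single}
\E[p]\le\theta+2\,\E[D]+\tfrac32R .
\end{equation}
The terms $\E[\lambda(S(t))]$ sum over bidders to at most $|\lambda|$. The theorem therefore follows from \eqref{eq:single} and Lemma~\ref{lem:nonfav}.

\textbf{Types with $W_{j^*}\le\theta$.} Individual rationality gives $p(t)\le\E[\lambda(S(t))]+w(t)\le\theta+D(t)$.

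\textbf{Types with $W_{j^*}>\theta$.} Fix an item $j$ and condition on all coordinates other than $t_j$. The event that $j^*=j$ and $W_j>\theta$ has the form $V_j\in I$ for a half-line $I\subseteq(\lambda_j+\theta,\infty)$. Let $\rho=\Pr[V_j\in I]$, and assume $\rho>0$.

Let $\pi(t)=\Pr[j\in S(t)]$. For a type $t$ in this event, subadditivity bounds the utility of reporting truthfully by $V_j\pi(t)+D(t)-p(t)$. By monotonicity, reporting $t'$ yields at least $V_j\pi(t')-p(t')$. Write $p(y)$, $\pi(y)$ and $D(y)$ for conditional expectations given $V_j=y$. For all $y,y'\in I$ outside a null set, individual rationality and incentive compatibility give
\begin{equation}\label{eq:ic}
p(y)\le y\pi(y)+D(y),\qquad p(y)\le p(y')+y\bigl(\pi(y)-\pi(y')\bigr)+D(y).
\end{equation}

We add these constraints along geometric sequences of quantiles. Let $Q=Q_{V_j}$, and let $R_{(j)}$ be the $j$th term of $R$. For $q<\rho$ we have $Q(q)\in I$. Taking prices that increase to $Q(q)$ then shows $qQ(q)\le R_{(j)}$. For $x\in(\rho/2,\rho)$ and $l\ge0$, set
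\[
q_l=2^{-l}x,\qquad y_l=Q(q_l),\qquad \bar\pi_l=\max_{h\le l}\pi(y_h),
\]
and set $\bar\pi_{-1}=0$. We claim that for almost every $x$ and all $l$,
\begin{equation}\label{eq:chain}
p(y_l)\le\sum_{h\le l}\bigl[y_h(\bar\pi_h-\bar\pi_{h-1})+D(y_h)\bigr].
\end{equation}
For $l=0$ this is the first inequality of \eqref{eq:ic}. For $l>0$, choose $h<l$ with $\pi(y_h)=\bar\pi_{l-1}$ and apply the second inequality with $y=y_l$ and $y'=y_h$. The claim follows by induction, because $\pi(y_l)\le\bar\pi_l$ and every summand is nonnegative.

Multiply \eqref{eq:chain} by $q_l$ and sum over $l$. Since $\sum_{l\ge h}q_l=2q_h$ and the increments of $\bar\pi$ sum to at most $1$,
\[
\sum\nolimits_lq_l\,p(y_l)\le2R_{(j)}+2\sum\nolimits_lq_l\,D(y_l).
\]
Now integrate against $dx/x$ over $(\rho/2,\rho)$. This measure has mass $\ln2$, and it turns $\sum_lq_lf(q_l)$ into $\int_0^\rho f(q)\,dq$. We obtain
\[
\E\bigl[p\,\mathbf 1[V_j\in I]\bigr]\le2\ln2\cdot R_{(j)}+2\,\E\bigl[D\,\mathbf 1[V_j\in I]\bigr].
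\]
Average over the other coordinates, sum over $j$, and add the first case. As $2\ln2<3/2$, this proves \eqref{eq:single}.
\end{proof}

\subsection{Entry Fees and Reserve Prices}

A bidder's \emph{terms} $z=(e,r)$ consist of an entry fee $e\ge0$ and a vector of reserves $r\in\mathbb R_+^m$. The seller draws terms independently for each bidder and shows them only to that bidder. The bidder either stays out, or pays $e$ and enters the simultaneous first-price auction, where any bid she places on item $j$ must be at least $r_j$. In the definitions of a play and its regret, her terms count as part of her type.

\begin{theorem}\label{thm:fees}
For every prior with $\Opt<\infty$ there are finitely supported distributions over terms such that every play with regret $\eps$ satisfies $\Opt\le600\,(\Rev+\eps)$.
\end{theorem}

The proof summarizes a bidder's problem by the least payment consistent with value covering. For a type $t$, terms $z=(e,r)$ and a vector $\mu\ge0$, let
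\[
d(t,z,\mu)=\max_S\bigl\{\tfrac12v(t,S)-r(S)-\mu(S)\bigr\}-e .
\]
A \emph{lottery} is a distribution over the outcomes ``stay out'' and ``enter and receive $S$.'' Let $x$ denote its probability of entry, and take $S=\emptyset$ when the bidder stays out. Define
\begin{equation}\label{eq:g}
g(t,z,\mu)=\min_{\text{lotteries}}\bigl\{xe+\E[r(S)]+s\bigr\},
\quad\text{where }s=\max\{0,\ d(t,z,\mu)-\E[v(t,S)]\}.
\end{equation}
Let $G_i(z,\mu)=\E[g(t_i,z,\mu)]$, with $g$ computed from $v_i$. Entering and receiving every item shows that $G_i\le e+|r|$. The objective in \eqref{eq:g} is jointly convex in the lottery and $\mu$, so $G_i$ is convex in $\mu$.

\begin{lemma}\label{lem:pay}
In any play whose expected highest bids are coordinatewise at most $\mu$, we have $\sum_i\E[G_i(z_i,\mu)]\le\Rev+\eps$.
\end{lemma}
\begin{proof}
Condition on a bidder's type and terms, which are independent of the competing bids. Lemma~\ref{lem:vc} with $\eta\to0$ gives $U_i+\eps_i\ge d$. Her outcome in the play is a lottery with $\E[v(t,S)]\ge U_i$, so for this lottery $s\le\eps_i$. Her expected payment is at least $xe+\E[r(S)]$. Take expectations and sum over bidders.
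\end{proof}

\begin{lemma}\label{lem:terms}
For every $\mu\ge0$, we have $\Opt\le16|\mu|+544\sum_i\sup_zG_i(z,\mu)$.
\end{lemma}
\begin{proof}
Set $\lambda=8\mu$ and fix a bidder. Let $G^*=\sup_zG(z,\mu)$, let $\tau=Q_w(1/2)$ be her median surplus, and set $\theta=8\tau$.

\textbf{Fees cover the contested surplus.} Take $r=\lambda/4$ and any fee $e$. Since $r+\mu\le\lambda/2$, we have $d\ge w(t)/2-e$. By Lemma~\ref{lem:acc}(a), every lottery satisfies
\[
(\tfrac12-x)\,w(t)\le e+\E[\lambda(S)]+s .
\]
If $w(t)\ge4e$, it follows that $e\le4xe+\E[\lambda(S)]+s$. Indeed, this is trivial for $x\ge1/2$, and otherwise we may replace $w(t)$ by $4e$ above. Thus $g\ge e/4$ whenever $w(t)\ge4e$. Taking $e=y/4$ gives $y\Pr[w\ge y]\le16G^*$ for every $y$. Hence
\[
\tau\le32G^*\qquad\text{and}\qquad\Gamma\le\int_0^\infty\min\{1,16G^*/y\}^2\,dy=32G^*.
\]

\textbf{Reserves cover the tail revenue.} Choose any numbers $y_j\ge\lambda_j+\theta$, and take $e=0$ and $r=y/8$. On the event $E_j$ of Lemma~\ref{lem:events} we have $V_j>y_j\ge\lambda_j+8\tau$, so
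\[
d\ge\tfrac12V_j-\tfrac18y_j-\tfrac18\lambda_j\ge\tfrac14V_j+\tau .
\]
By Lemma~\ref{lem:acc}(b), every lottery has $\E[y(S)]+s\ge y_j/4$. Thus $g\ge y_j/32$ on $E_j$. Lemma~\ref{lem:events} with $\gamma=1/2$ gives $G^*\ge\frac1{64}\sum_jy_j\Pr[V_j>y_j]$. Hence $R\le64G^*$.

Together, $\theta+6\Gamma+\frac32R\le(256+192+96)G^*=544G^*$. Apply Theorem~\ref{thm:bound}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fees}]
Assume $\Opt>0$. Let $\delta=\Opt/(1600m)$, and let $\mathcal M$ be the finite set of vectors whose coordinates are multiples of $\delta$ in $[0,\Opt/16]$. Consider the zero-sum game in which the seller chooses $\mathbf z=(z_1,\dots,z_n)$, an adversary chooses $\mu\in\mathcal M$, and the seller receives
\[
H(\mathbf z,\mu)=16|\mu|+544\sum\nolimits_iG_i(z_i,\mu).
\]
Against a mixed strategy of the adversary with mean $\bar\mu$, convexity gives the seller at least $H(\mathbf z,\bar\mu)$. By Lemma~\ref{lem:terms}, the supremum of this over $\mathbf z$ is at least $\Opt$. The adversary has finitely many actions, so the minimax theorem applies. It gives a finitely supported distribution with $\E[H(\mathbf z,\mu)]\ge0.99\,\Opt$ for every $\mu\in\mathcal M$. Since $H$ is a sum over bidders, we may replace this distribution by the product of its marginals.

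Consider any play under these terms, with expected highest bids $\mu$. We are done if $\Rev\ge\Opt/16$. Otherwise, by \eqref{eq:rc}, we can round $\mu$ up to some $\mu^+\in\mathcal M$ with $16|\mu^+|\le16\,\Rev+0.01\,\Opt$. Lemma~\ref{lem:pay}, applied to $\mu^+$, gives
\[
0.99\,\Opt\le16\,\Rev+0.01\,\Opt+544(\Rev+\eps).
\]
The theorem follows because $560/0.98<600$.
\end{proof}

\subsection{Duplicate Bidders}\label{sec:dup}

We now remove the seller's knowledge of the prior. The bidders are partitioned into \emph{pools}. Members of one pool have the same valuation function and the same type distribution. Different pools may be unrelated.

\begin{definition}
In the \emph{licensed auction}, each bidder submits a nonnegative license bid together with her item bids. In each pool, the highest license bidder is admitted and pays her license bid, with ties broken uniformly at random. The items are sold by simultaneous first-price auctions among the admitted bidders. The other bidders win nothing and pay nothing.
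\end{definition}

\begin{theorem}\label{thm:dup}
Suppose every $V_{ij}$ is regular and every pool has between $2$ and $k$ members. Then every BNE of the licensed auction satisfies $\Opt\le2000k\cdot\Rev$.
\end{theorem}

The first two lemmas hold for every play, and Section~\ref{sec:learn} will reuse them. Let $\mu_j$ be the expected highest admitted bid on item $j$, and set $\lambda=5\mu$. Let $L_i$ be the expected winning license bid in the pool of bidder $i$. Let $x_i(t)$ be the probability that she is admitted when her type is $t$, and put
\[
\Lambda_i(t)=\E[\lambda(S_i)\mid t_i=t]+\eps_i(t).
\]
When pools have at most $k$ members, revenue covering takes the form
\begin{equation}\label{eq:rclic}
|\mu|+\tfrac1k\sum\nolimits_iL_i\le\Rev,\qquad\sum\nolimits_i\E[\Lambda_i]\le5|\mu|+\eps .
\end{equation}

\begin{lemma}[Value Covering with Licenses]\label{lem:vclic}
For every bidder $i$, type $t$ and bundle $S$,
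\[
U_i(t)+\eps_i(t)\ge\tfrac25v_i(t,S)-\mu(S)-10L_i .
\]
\end{lemma}
\begin{proof}
Let $P$ be the vector of highest bids by admitted bidders of the other pools. It is unaffected by the action of $i$, and $\E[P]\le\mu$. Let $i$ bid on $S$ as in Lemma~\ref{lem:vc} with $r=0$, and bid $10L_i+\eta$ for the license. The bundle she would win if admitted has expected value at least $v_i(t,S)/2$. By Markov's inequality she is refused admission with probability at most $1/10$, which costs her at most $v_i(t,S)/10$. She pays at most the sum of her bids. Let $\eta\to0$.
\end{proof}

\begin{lemma}[Tail Covering]\label{lem:tail}
Suppose every $V_{ij}$ is regular and $\Pr[w_i\le\tau_i]\ge\gamma>0$. With $\theta_i=5\tau_i+50L_i$,
\[
R_i\le\bigl(5\,\E[\Lambda_i]+(1-\gamma)\theta_i\bigr)/\gamma^2 .
\]
\end{lemma}
\begin{proof}
Let $\beta_j=\lambda_j+\theta$ and $\rho_j=\Pr[V_j>\beta_j]$. Define the events $E_j$ of Lemma~\ref{lem:events} using the numbers $\beta_j$. On $E_j$, Lemma~\ref{lem:vclic} with $S=\{j\}$ gives
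\[
\E[v(t,S_i)\mid t]+\eps_i(t)\ge\tfrac25V_j-\tfrac15\lambda_j-10L\ge\tfrac15V_j+\tau .
\]
Lemma~\ref{lem:acc}(b) with $y=\lambda$ then gives $\Lambda(t)\ge\lambda_j/5$ on $E_j$. By Lemma~\ref{lem:events},
\[
\sum\nolimits_j\lambda_j\rho_j\le5\,\E[\Lambda]/\gamma
\qquad\text{and}\qquad
\sum\nolimits_j\rho_j\le(1-\gamma)/\gamma .
\]
Also $1-\rho_j\ge\Pr[w\le\tau]\ge\gamma$. Lemma~\ref{lem:regular} now gives $R\le\sum_j(\lambda_j+\theta)\rho_j/\gamma$, and the claim follows.
\end{proof}

It remains to show that competition for a license collects the contested surplus. The argument does not require the equilibrium to be symmetric.

\begin{lemma}[Surplus Covering]\label{lem:license}
In any BNE, a bidder $i$ in a pool of size at least $2$ satisfies $\Gamma_i\le64L_i$ and $Q_{w_i}(1/2)\le64L_i$.
\end{lemma}
\begin{proof}
Let $A$ be the winning license bid in her pool, so that $L_i=\E[A]$. For a member $h$ of the pool, let $u_h(t)$ be the supremum over item bids of her expected utility from the item auctions if she is admitted. Lemma~\ref{lem:vc} gives $u_h(t)\ge w(t)/2$.

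In a BNE, the license bids in this pool are independent of the bids in the other pools. The equilibrium utility of $h$ is therefore at most $x_h(t)u_h(t)$. On the other hand, a license bid of $b$ wins with probability at least $\Pr[A<b]$. Comparing with this deviation gives
\[
x_h(t)\,u_h(t)\ge\Pr[A<b]\,\bigl(u_h(t)-b\bigr).
\]
Hence, if $w(t)\ge y>0$,
\begin{equation}\label{eq:admit}
x_h(t)\ge\Pr[A<b]-2b/y .
\end{equation}

Let $q=\Pr[w\ge y]$, assume $q>0$, and take two members of the pool. At most one of them is admitted. The probability that one of them is admitted and has surplus at least $y$ is at most $2q-q^2$. By \eqref{eq:admit}, it is at least $2q(\Pr[A<b]-2b/y)$. Thus $\Pr[A\ge b]\ge q/2-2b/y$. In terms of quantiles, whenever $Q_w(q)>0$,
\begin{equation}\label{eq:bidtail}
\Pr[A\ge b]\ge\frac q2-\frac{2b}{Q_w(q)}\qquad\text{for all }b\ge0 .
\end{equation}

Taking $b=qQ_w(q)/8$ shows that $Q_A(q/4)\ge qQ_w(q)/8$. The larger of two uniform quantiles has density $2q$, so $\Gamma_i=\int_0^12qQ_w(q)\,dq$. Therefore
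\[
L_i\ge\frac14\int_0^1Q_A(q/4)\,dq\ge\frac1{32}\int_0^1qQ_w(q)\,dq=\frac{\Gamma_i}{64}.
\]
For the second claim, take $q=1/2$ in \eqref{eq:bidtail} and integrate over $b\in[0,Q_w(1/2)/8]$. This gives $L_i\ge Q_w(1/2)/64$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dup}]
Let $\tau_i=Q_{w_i}(1/2)$ and $\theta_i=5\tau_i+50L_i$. Lemma~\ref{lem:license} gives $\theta_i\le370L_i$ and $\Gamma_i\le64L_i$. Lemma~\ref{lem:tail} with $\gamma=1/2$ gives $R_i\le20\,\E[\Lambda_i]+2\theta_i$. By Theorem~\ref{thm:bound} and \eqref{eq:rclic},
\[
\Opt\le10|\mu|+\sum\nolimits_i\bigl(1864L_i+30\,\E[\Lambda_i]\bigr)
\le160|\mu|+1864\sum\nolimits_iL_i\le2000k\cdot\Rev .\qedhere
\]
\end{proof}

Any set of two or more identically distributed bidders can be split into pairs and triples. Also, adding bidders cannot reduce $\Opt$. These observations give two consequences.

\begin{corollary}
Suppose single-item values are regular. For any $n\ge2$ i.i.d.\ bidders, the licensed auction with pools of size $2$ or $3$ earns $\Opt/6000$ in every BNE. For arbitrary asymmetric bidders, pairing each with one new duplicate earns $1/4000$ of the original market's optimal revenue in every BNE.
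\end{corollary}

\subsection{Revenue Lower Bounds}

Three examples show the role of the hypotheses.

Licenses or fees are needed. Take two additive bidders with $\Pr[V_{ij}>y]=1/y$ for $y\ge1$, which is a regular distribution. In a BNE of the plain simultaneous auction, the bids on each item form a BNE of a single-item auction. Each bidder then pays at most her monopoly revenue of $1$ per item, so $\Rev\le2m$. In contrast, $\Opt=\Omega(m\log m)$ \citep{HN17}.

Theorem~\ref{thm:dup} needs regularity. Take one item and one pair of bidders, each with value $1$ with probability $\rho$ and value $0$ otherwise. The symmetric equilibrium of the licensed auction earns $\rho^2$, while $\Opt\ge\rho$.

Theorem~\ref{thm:fees} needs independence across items. For a single bidder, any terms amount to a menu with at most $2^m+1$ entries. With correlated additive values for two items, menus of bounded size guarantee no positive fraction of $\Opt$ \citep{HN19}.

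\section{Beyond Bayes-Nash Equilibrium}

\subsection{No-Regret Learning}\label{sec:learn}

Lemma~\ref{lem:license} uses the independence of bids across pools, which can fail for learning outcomes. In addition, two bidders could take turns holding the license. Each would then receive half of its value, and value covering promises no more than half to a bidder who deviates. A third member of the pool closes this gap.

\begin{theorem}\label{thm:learn}
There is an absolute constant $C$ with the following property. Suppose every $V_{ij}$ is regular and every pool has between $3$ and $k$ members. Then every play of the licensed auction with regret $\eps$ satisfies $\Opt\le C(k\cdot\Rev+\eps)$.
\end{theorem}

Larger pools can be subdivided so that $k\le5$. We keep the notation of Section~\ref{sec:dup}.

\begin{lemma}[Surplus Covering for Learning]\label{lem:three}
Let $\tau_i=Q_{w_i}(9/10)$. If every pool has at least $3$ members, then every play satisfies $\sum_i\tau_i\le\sum_i(375L_i+38\,\E[\Lambda_i])$.
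\end{lemma}
\begin{proof}
Fix a pool with $N\ge3$ members. They share the values of $\tau$ and $L$. Since $\mu\le\frac25\lambda$, Lemma~\ref{lem:vclic} gives $U_i(t)+\eps_i(t)\ge\frac25w(t)-10L$. Together with Lemma~\ref{lem:acc}(a), this yields
\[
\bigl(\tfrac25-x_i(t)\bigr)w(t)\le10L+\Lambda_i(t).
\]
The right side is nonnegative, so for every type
\[
\tfrac25\tau\,\mathbf 1[w(t)\ge\tau]-x_i(t)\,\tau\le10L+\Lambda_i(t).
\]
Take expectations and sum over the pool. Exactly one member is admitted and $\Pr[w\ge\tau]\ge9/10$, so
\[
\bigl(\tfrac9{25}N-1\bigr)\tau\le10NL+\sum\nolimits_{i\text{ in the pool}}\E[\Lambda_i].
\]
For $N\ge3$ we have $\frac9{25}N-1\ge\frac2{75}N$. Multiply by $75/2$ and sum over pools.
\end{proof}

This lemma controls only one low quantile of the surplus. The next lemma shows that, together with the tail revenue, one quantile suffices.

\begin{lemma}\label{lem:boost}
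If $\Pr[w>\theta]\le9/10$, then $\Gamma\le512(\theta+100R)$.
\end{lemma}
\begin{proof}
Assume $R<\infty$ and let $f(y)=\Pr[w>y]$. For $y>\theta$ we have $\Pr[W_{j^*}>y]\le\sum_j\Pr[V_j>\lambda_j+y]\le R/y$. Since $w\le W_{j^*}+M$, Lemma~\ref{lem:nonfav} gives
\[
f(4y)\le f(y)^2+R/y .
\]
Fix $y_0>\theta+100R$ and let $a_l=f(4^ly_0)$. Then $a_0\le0.9$ and $a_{l+1}\le a_l^2+4^{-l}/100$. Successively, $a_1\le0.82$, $a_2\le0.675$, $a_3\le0.457$ and $a_4\le0.21$.

We claim that $a_l\le64\cdot4^{-l}$ for all $l$. This holds for $l\le4$. For $l\ge4$ we have $a_l\le0.21$, so by induction $a_{l+1}\le(0.21\cdot64+0.01)4^{-l}\le64\cdot4^{-l-1}$. It follows that $f(y)\le\min\{1,256y_0/y\}$ for all $y>0$. Hence $\Gamma=\int_0^\infty f(y)^2\,dy\le512y_0$. Let $y_0$ decrease to $\theta+100R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:learn}]
Let $\tau_i=Q_{w_i}(9/10)$ and $\theta_i=5\tau_i+50L_i$. Then $\Pr[w_i>\theta_i]\le\Pr[w_i>\tau_i]\le9/10$. Lemma~\ref{lem:tail} with $\gamma=1/10$ and Lemma~\ref{lem:boost} show that
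\[
\theta_i+6\Gamma_i+\tfrac32R_i=O\bigl(\tau_i+L_i+\E[\Lambda_i]\bigr),
\]
with an absolute constant. By Theorem~\ref{thm:bound} and Lemma~\ref{lem:three}, $\Opt=O(|\mu|+\sum_iL_i+\sum_i\E[\Lambda_i])$. Now apply \eqref{eq:rclic}.
\end{proof}

\subsection{Discretized Bids}

With continuous bids, an exact equilibrium need not exist. With finitely many bids and bounded values, a BNE exists \citep{MW85}. Our guarantees carry over to this setting.

\begin{proposition}
If bids are restricted to multiples of $\delta$, then Theorems~\ref{thm:fees}, \ref{thm:dup} and~\ref{thm:learn} hold with an additive term $O(nm\delta)$ on the right side. If all values are at most $\bar v$, bids may also be capped at $\bar v$.
\end{proposition}
\begin{proof}
Let $\Delta=(m+1)\delta$. In Lemmas~\ref{lem:vc} and~\ref{lem:vclic}, replace each addition of $\eta$ by a move to the next strictly larger multiple of $\delta$. This costs at most $\Delta$, which we add to each $\eps_i(t)$.

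The only other deviation is in Lemma~\ref{lem:license}. There we now have $u_h\ge w/2-m\delta$, and the license bid becomes at most $b+\delta$. Inequality \eqref{eq:admit} then holds with $2(b+\Delta)/y$ in place of $2b/y$. This is trivial if $b+\Delta\ge y/2$, and otherwise it follows from $\frac{b+\delta}{y/2-m\delta}\le\frac{b+\Delta}{y/2}$. So \eqref{eq:bidtail} holds for $A+\Delta$, and the lemma holds with $L_i+\Delta$ in place of $L_i$.

Finally, our lower bounds on the utility of a deviation charge the bidder for all of her bids. A deviation that bids more than $\bar v$ can therefore be replaced by not bidding at all.
\end{proof}

For the same reason, the three theorems remain true if the item auctions are all-pay. The proofs use only that a participant pays at least her winning bids and at most all of her bids.

\section{Conclusion}

We have extended both revenue guarantees of \citet{HHT14}, for reserves and for duplicates, to subadditive combinatorial auctions and to learning bidders. The role of virtual values is played by Theorem~\ref{thm:bound}, which can be evaluated at whatever prices the bidders produce. This is what allows the auction to be fixed before the equilibrium is known and, with duplicates, before the prior is known.

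Several questions remain. We do not know whether pairs suffice for learning outcomes, or whether the terms in Theorem~\ref{thm:fees} can be made deterministic and public. We also expect the true constants to be much smaller than those proved here.

\end{document}
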